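# A short proof of the mixing-time transition for the mean-field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Lubetzky and Peres determined the mixing time and spectral gap of the Curie–Weiss Glauber dynamics below, inside and above the critical window. We give a short, self-contained proof of their theorem. A pairing argument shows that the dynamics forgets the positions of its spins in $\frac12 n\log n+O(n)$ steps at any bounded inverse temperature. This reduces every upper bound on the mixing time to a single one-dimensional hitting time.

## 1. Introduction

For $\sigma\in\{\pm1\}^n$, let $M(\sigma)=\sum_i\sigma_i$ and $\mu(\sigma)\propto e^{\beta M(\sigma)^2/2n}$. One step of the Glauber dynamics $(X_t)$ picks a uniform site $i$. It sets the spin there to $+1$ with probability $r(M-\sigma_i)$, and to $-1$ otherwise, where
$$r(j)=\tfrac12\big(1+\tanh(\beta j/n)\big).$$
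The kernel $P$ is reversible with respect to $\mu$. Write $\|\cdot\|$ for total variation distance, and put
$$d(t)=\max_\sigma\|P^t(\sigma,\cdot)-\mu\|,\qquad t_{\rm mix}(\varepsilon)=\min\{t:d(t)\le\varepsilon\},\qquad t_{\rm mix}=t_{\rm mix}(1/4).$$
Let $\mathrm{gap}$ be one minus the largest absolute value of a nontrivial eigenvalue of $P$, and let $t_{\rm rel}=1/\mathrm{gap}$.

**Theorem** (Ding–Lubetzky–Peres [4, Theorems 1–3]). *Let $\beta=\beta(n)\ge0$ be bounded, and put $\delta=|\beta-1|$.*

**(a)** *If $\beta<1$ and $\delta^2n\to\infty$, then for every $\varepsilon\in(0,1)$,*
$$t_{\rm mix}(\varepsilon)=\frac n{2\delta}\log(\delta^2n)+O_\varepsilon\Big(\frac n\delta\Big).$$
*Thus there is cutoff with window $n/\delta$. Moreover, $\mathrm{gap}=(1+o(1))\delta/n$.*

**(b)** *If $\delta^2n=O(1)$, then $t_{\rm mix}$ and $t_{\rm rel}$ have order $n^{3/2}$, and there is no cutoff.*

**(c)** *If $\beta>1$ and $\delta^2n\to\infty$, then there is no cutoff, and $t_{\rm mix}$ and $t_{\rm rel}$ have order*
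$$t_{\exp}=\frac n\delta\exp\Big(\frac n2\int_0^\zeta\log\frac{1+g(x)}{1-g(x)}\,dx\Big),\qquad g(x)=\frac{\tanh\beta x-x}{1-x\tanh\beta x},$$
*where $\zeta$ is the positive root of $g$. If $\delta\to0$, then $t_{\exp}=\frac n\delta\exp\big((\frac34+o(1))\delta^2n\big)$.*

Boundedness of $\beta$ is implicit in [4] (see §3.1 there). Section 6 shows that (c) is false without it. The results on censored dynamics quoted in [4] belong to a companion paper and are not considered here.

### Previous work

Levin, Luczak and Peres [10] proved cutoff for fixed $\beta<1$ and the order $n^{3/2}$ at $\beta=1$. The only proof of the full theorem that we know is that of [4]. It uses:

- the two-coordinate chain analysis of [10], with a burn-in period and several successive couplings;
- third-moment recursions for the lower bounds in (a) and (b);
- equality of the gaps of the dynamics and its magnetization, proved through increasing eigenfunctions;
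- a limit theorem of Ellis and Newman;
- the cutoff theory of birth-and-death chains from [5].

Later work treats parts of the picture. Lancia, Nardi and Scoppola [9] derive high-temperature cutoff from hitting times of the magnetization chain. At fixed high temperature, Jonasson [6] obtains cutoff from a general coupling theorem, and Karageorgiou and Prodromidis [7] find the limit profile using the two-coordinate chain. Kim and Lee [8] give sharp asymptotics at fixed low temperature. Pedrotti and Salez [12] give a short general bound on the width of the mixing window, which does not locate it.

### What is new

Our proof uses none of the five ingredients listed above. Let $M_t=M(X_t)$ and
$$\tau=\min\{t:M_t\le0\}.$$
Write $\mathbb P_m$ and $\mathbb E_m$ for the magnetization chain started at $m$. All upper bounds on $t_{\rm mix}$ come from the following inequality, which we believe is new.

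**Proposition 1.** *For $0\le\beta\le B$ and all $t$,*
$$d(t)\le2\,\mathbb P_n(\tau>t)+C_B\,n^{1/4}e^{-t/2n}.$$

The two terms are evaluated at the same time $t$. The positions of the spins are forgotten *while* the magnetization relaxes, so no further coupling stage is needed.

Parts (b) and (c) then become a single estimate, proved with one sum and one test function. In part (a), both sides of the cutoff follow from one second-moment comparison with a deterministic sequence.

### Conventions

Fix $B$ with $\beta\le B$, and put $\theta=\frac12(1-\tanh B)$, so that $\theta\le r\le1-\theta$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $B$ and, in case (b), on the bound for $\delta^2n$. We take $n$ large.

The chain $(M_t)$ lives on $\{-n,-n+2,\dots,n\}$, and sums over magnetizations run over this set. Its stationary law $\pi$ is symmetric. From $m$, it moves up or down by $2$ with respective probabilities
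$$p_m=\frac{n-m}{2n}\,r(m+1),\qquad q_m=\frac{n+m}{2n}\,\big(1-r(m-1)\big)=p_{-m}.$$

We quote two textbook facts about reversible chains [11, Chapters 12–13]. Let
$$\mathcal E(f)=\mathbb E_\mu[f(f-Pf)]=\tfrac12\mathbb E_\mu\big(f(X_1)-f(X_0)\big)^2.$$
Then, for nonconstant $f$,
$$\mathrm{gap}\le\frac{\mathcal E(f)}{\operatorname{Var}_\mu f},\qquad t_{\rm mix}(\varepsilon)\ge(t_{\rm rel}-1)\log\frac1{2\varepsilon}.\tag{1}$$

## 2. Proof of Proposition 1

The first lemma rests on the mechanism behind the classical $\frac12n\log n$ bound for the hypercube: about $\sqrt k$ unrefreshed bits can hide among $k$ fair bits. Our spins are dependent, but the orientations of pairs of opposite spins supply exactly independent fair bits.

**Lemma 2.** *If $M(\sigma)=M(\sigma')$, then $\|P^t(\sigma,\cdot)-P^t(\sigma',\cdot)\|\le2\theta^{-1/2}n^{1/4}e^{-t/2n}$.*

*Proof.* Call this distance $\Delta$. Group the sites where $\sigma$ and $\sigma'$ differ into $k$ ordered pairs, on each of which $\sigma$ reads $+-$ and $\sigma'$ reads $-+$. Say that a pair is *mixed* at a given time if it reads $+-$ or $-+$. Which of the two it reads is its *orientation*.

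Let $Y$ be the trajectory $(X_0,\dots,X_t)$ with all orientations erased. Swapping the two sites in every pair shows that $Y$ has the same law from $\sigma$ as from $\sigma'$. Let $D$ count the pairs that are mixed at time $t$. Let $K$ count those that are mixed throughout $[0,t]$. Both are functions of $Y$.

*Step 1: condition on $Y$.* The probability of a possible trajectory depends only on its sequence of magnetizations. So, given $Y$ and the initial state, all compatible trajectories are equally likely. Only one spin flips at a time. Hence a compatible trajectory amounts to a free choice of orientation for each maximal time interval on which a pair is mixed, except for the intervals containing time $0$.

At time $t$, therefore, $K$ pairs have their initial orientation, and the other $D-K$ mixed pairs have independent uniform orientations. Given $Y$, the number $L$ of pairs reading $+-$ at time $t$ is distributed as
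$$K+\mathrm{Bin}(D-K,\tfrac12)\ \text{ from }\sigma,\qquad \mathrm{Bin}(D-K,\tfrac12)\ \text{ from }\sigma'.$$

Both laws of $X_t$ are invariant under permutations of the pairs. So $\Delta$ is attained on an invariant event, and such an event is determined by $(Y,L)$. By unimodality, the distance between $\mathrm{Bin}(j,\frac12)$ and its shift by one equals its largest atom, which is at most $(j+1)^{-1/2}$. Thus
$$\Delta\le\mathbb E\min\Big(1,\frac K{\sqrt{D-K+1}}\Big)\le\mathbb E\frac{\sqrt2\,K}{\sqrt{D+1}}\le\Big(2\,\mathbb EK^2\;\mathbb E\frac1{D+1}\Big)^{1/2}.$$
The middle step uses $\min(1,a/b)\le2a/(a+b)$ with $a=K^2$ and $b=D-K+1$.

*Step 2: $K$ is small.* At magnetization $m$, a given mixed pair stops being mixed in the next step with probability
$$\tfrac1n\big(1-r(m-1)+r(m+1)\big)\ge\tfrac1n.$$
These events are disjoint for distinct pairs. So one pair survives $t$ steps with probability at most $e^{-t/n}$, and two pairs with probability at most $e^{-2t/n}$. Hence $\mathbb EK^2\le ke^{-t/n}+k^2e^{-2t/n}$.

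*Step 3: $D$ is large.* Condition on the sequence of updated sites. A pair that is never updated is mixed at time $t$. Any other pair is left mixed by its last update with probability at least $\theta$, whatever happened before. Taking the pairs in the order of their last updates, we see that $D$ stochastically dominates $\mathrm{Bin}(k,\theta)$. Therefore
$$\mathbb E\frac1{D+1}\le\frac{1-(1-\theta)^{k+1}}{\theta(k+1)}\le\frac1{\theta(k+1)}.$$

With $u=\sqrt n\,e^{-t/n}$, the three steps give $\Delta^2\le2(u+u^2)/\theta$. This proves the lemma when $u\le1$. When $u>1$ the claim is trivial. ∎

The second lemma is a version of the reflection coupling used in [10, 4].

**Lemma 3.** *For every $m$, $\|\mathbb P_n(M_t\in\cdot)-\mathbb P_m(M_t\in\cdot)\|\le\mathbb P_n(\tau>t)$.*

*Proof.* Put $\bar p_a=p_a$ for $a>0$, and $\bar p_0=2p_0$. Drive two copies, started at $M_0=n$ and $M'_0=m$, by the same uniform variable $U\in[0,1]$ at each step, as follows.

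- A copy with absolute value $a$ increases that value by $2$ if $U<\bar p_a$. When it leaves $0$, its sign is chosen by a common fair coin.
- It decreases its absolute value by $2$ if $a\ge2$ and $U>1-q_a$.
- For odd $n$, it moves from $\pm1$ to $\mp1$ if $U\in J_\pm$. Here $J_+$ and $J_-$ are disjoint subintervals of $[p_1,1]$ of length $q_1$. They exist because $p_1\le\frac{n-1}{2n}$ and $q_1=\frac{n+1}{4n}$.

Since $\bar p_a\le r(a+1)\le1-q_{a+2}$, absolute values never cross. So $|M'_t|\le|M_t|$ for all $t$.

If $n$ is even, both copies are at $0$ at time $\tau$. If $n$ is odd, both are in $\{\pm1\}$ at time $\tau-1$ and the next $U$ lies in $J_+$, so both are at $-1$ at time $\tau$. In either case they agree from time $\tau$ on. ∎

*Proof of Proposition 1.* Given $\sigma$, let $\nu$ be uniform on the configurations with magnetization $m=M(\sigma)$. Lemma 2 bounds $\|P^t(\sigma,\cdot)-\nu P^t\|$. The measures $\nu P^t$ and $\mu$ are invariant under all permutations of the sites, so
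$$\|\nu P^t-\mu\|=\|\mathbb P_m(M_t\in\cdot)-\pi\|.$$
Since $\pi$ is a mixture of the laws $\mathbb P_{m'}(M_t\in\cdot)$, Lemma 3 bounds this by $2\,\mathbb P_n(\tau>t)$. ∎

## 3. The mean hitting time

For $|x|\le1$, let
$$\Phi(x)=\int_0^x(\beta y-\operatorname{artanh}y)\,dy=\frac{\beta-1}2x^2-\frac{x^4}{12}+O(x^6).\tag{2}$$
Its maximum on $[0,1]$ is at $\zeta$. Here $\zeta=0$ if $\beta\le1$, and otherwise $\zeta$ is the positive solution of $\zeta=\tanh\beta\zeta$. Put
$$N=n+1,\qquad V(m)=N\Phi(m/N),\qquad z=N\zeta,$$
and define a length scale and a time scale by
$$\ell=\min\big(n^{3/4},\sqrt{n/\delta}\big),\qquad T=\ell^2e^{V(z)}.$$

We have $\pi(m)\propto\binom n{(n+m)/2}e^{\beta m^2/2n}$. Apply Stirling's formula in the form $j!\asymp((j+\frac12)/e)^{j+1/2}$, which holds for all $j\ge0$. Since
$$\int_0^x\operatorname{artanh}y\,dy=\tfrac{1+x}2\log(1+x)+\tfrac{1-x}2\log(1-x)$$
and $m^2/n=m^2/N+O(1)$, we get, uniformly in $m$,
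$$\pi(m)\asymp e^{V(m)}/Z,\qquad Z=\sum_me^{V(m)}.\tag{3}$$

**Lemma 4.**

(i) *$|V(m)|\lesssim1$ for $|m|\le2\ell$.*

(ii) *$-V'(z+u)\gtrsim\delta u/n+u^3/n^3$ for $0\le u<N-z$.*

(iii) *If $\beta>1$, then $z\asymp n\sqrt\delta$, and for $0\le m\le z$,*
$$V(m)\asymp\delta m^2/n,\qquad V(z)-V(m)\asymp\delta(z-m)^2/n.$$

*Proof.* Part (i) follows from (2). If $\beta\le1$, part (ii) follows from $-\Phi'(x)\ge\delta x+x^3/3$.

Let $\beta>1$. Then $\beta=\operatorname{artanh}(\zeta)/\zeta$ and $\zeta\le\tanh B<1$. The power series of $\operatorname{artanh}$ gives
$$\delta=\sum_{j\ge1}\frac{\zeta^{2j}}{2j+1}\asymp\zeta^2,\qquad \Phi'(x)=x\sum_{j\ge1}\frac{\zeta^{2j}-x^{2j}}{2j+1}.\tag{4}$$
For $x=\zeta+y\ge\zeta$, the first term alone gives $-\Phi'(x)\ge(2\zeta^2y+y^3)/3$, which is (ii). On $[0,\zeta]$ we have $\Phi'(x)\asymp x(\zeta^2-x^2)$. Integrating gives $\Phi(x)\asymp\zeta^2x^2$ and $\Phi(\zeta)-\Phi(x)\asymp\zeta^2(\zeta-x)^2$, which is (iii). ∎

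**Lemma 5.** *We have $\mathbb E_n\tau\lesssim n^{3/2}+T$. If $\beta\le1$, then also $\mathbb E_m\tau\lesssim\ell m$ for all $m>0$.*

*Proof.* For $m>0$, let $h_m$ be the mean time to reach $m-2$ from $m$, so that $\mathbb E_m\tau=\sum_{0<j\le m}h_j$. Conditioning on the first step gives $q_mh_m=1+p_mh_{m+2}$. By reversibility, this telescopes to the standard formula $\pi(m)q_mh_m=\sum_{j\ge m}\pi(j)$. Since $q_m\ge\theta/2$,
$$h_m\lesssim H(m):=\sum_{j\ge m}e^{V(j)-V(m)}.$$

*States $m=z+u\ge z$.* For $v\ge0$, Lemma 4(ii) gives
$$V(m)-V(m+v)\gtrsim\frac{\delta v^2}n+\frac{v^4}{n^3}+\frac{u^3v}{n^3}.$$
Keeping one of the three terms at a time and summing over $v$, we obtain
$$H(m)\lesssim\min(\ell,\;n^3/u^3).\tag{5}$$
If $\beta\le1$, then $z=0$, and (5) proves the second claim. For any $\beta$, splitting at $u=n^{3/4}$ shows that $\sum_{m\ge z}H(m)\lesssim n^{3/2}$.

*States $0\le m<z$.* These exist only if $\beta>1$. Consider the sums
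$$\sum_{0\le m<z}e^{-V(m)}\qquad\text{and}\qquad\sum_{0\le m<z}e^{V(m)-V(z)}.$$
By Lemma 4(iii), each is $\lesssim1+\min(n\sqrt\delta,\sqrt{n/\delta})$. This is $\lesssim\ell$, because the two entries of the minimum have geometric mean $n^{3/4}$.

The second sum, together with symmetry and (5) at the first state $\ge z$, gives $Z\lesssim\ell e^{V(z)}$. The first sum then gives
$$\sum_{0<m<z}H(m)\le Z\sum_{0<m<z}e^{-V(m)}\lesssim T.\qquad∎$$

## 4. Proof of (b) and (c)

We show that $t_{\rm mix}\asymp t_{\rm rel}\asymp T$ in both cases.

**The value of $T$.** We have $V(z)=0$ if $\beta\le1$, and $V(z)\asymp\delta^2n$ otherwise, by Lemma 4(iii). So in case (b), $T\asymp n^{3/2}$.

In case (c), $\ell^2=n/\delta$ and $V(z)=n\Phi(\zeta)+O(1)$. The addition formula for $\tanh$ gives
$$\tfrac12\log\frac{1+g(x)}{1-g(x)}=\beta x-\operatorname{artanh}x=\Phi'(x),$$
so $T\asymp t_{\exp}$. Also, for some $c>0$,
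$$T\ge n^{3/2}e^{c\delta^2n}/\sqrt{\delta^2n}\gtrsim n^{3/2}.$$
If $\delta\to0$, then $\zeta^2\sim3\delta$ by (4), and hence $\Phi(\zeta)\sim\frac34\delta^2$ by (2).

**Upper bound.** In both cases $T\gtrsim n^{3/2}$, so Lemma 5 gives $\mathbb E_n\tau\lesssim T$. Proposition 1 and Markov's inequality give $t_{\rm mix}\lesssim T$.

**Lower bound.** For $b>1$, let $f=\max(-b,\min(M,b))$. It has mean zero, so $\operatorname{Var}_\mu f\ge b^2\pi(|m|\ge b)$. One step changes $f$ by at most $2$, and does not change it unless $|M_0|<b$ or $|M_1|<b$. Hence $\mathcal E(f)\le4\pi(|m|<b)$, and (1) gives
$$t_{\rm rel}\ge\frac{b^2\,\pi(|m|\ge b)}{4\,\pi(|m|<b)}.\tag{6}$$

Take $b=\ell$. By Lemma 4(i), $\pi(|m|<\ell)\lesssim\ell/Z$. On the other hand, $V\ge V(z)-O(1)$ on some interval of length $\ell$ inside $[\ell,n]$. If $z\le2\ell$, use $[\ell,2\ell]$ and Lemma 4(i). Otherwise, use $[z-\ell,z]$ and Lemma 4(iii). Thus $\pi(|m|\ge\ell)\gtrsim\ell e^{V(z)}/Z$, and (6) yields $t_{\rm rel}\gtrsim T$.

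By (1), we now have $T\lesssim t_{\rm rel}\lesssim t_{\rm mix}\lesssim T$.

**No cutoff.** Since $t_{\rm rel}\asymp t_{\rm mix}$, (1) gives $t_{\rm mix}(\varepsilon)\ge2t_{\rm mix}$ for a small fixed $\varepsilon$. Hence $t_{\rm mix}(\varepsilon)-t_{\rm mix}(1-\varepsilon)\ge t_{\rm mix}$, which rules out cutoff. ∎

## 5. Proof of (a)

Now $z=0$ and $\ell^2=n/\delta$. Put
$$\rho=1-\delta/n=1-\ell^{-2},\qquad t_*=\tfrac12\ell^2\log(\delta^2n).$$
Lemma 4 gives $Z\gtrsim\ell$ and $-V(m)\gtrsim m^2/\ell^2$. By (3),
$$\mathbb E_\mu M^4\lesssim\ell^4.\tag{7}$$
The new spin at site $i$ has mean $\tanh(\beta(M-\sigma_i)/n)$. Therefore
$$\big|\mathbb E[M_{t+1}\mid X_t]-G(M_t)\big|\le\frac1n,\qquad G(m)=\Big(1-\frac1n\Big)m+\tanh\frac{\beta m}n.\tag{8}$$
Note that $0<G'\le\rho$. Define $a_0=n$ and $a_{t+1}=G(a_t)$, so that $0<a_t\le n$. Comparing a chain with its deterministic trajectory is a classical device; see [1, 6] for related uses in proofs of cutoff.

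**Lemma 6.** *For all $t$, $\mathbb E_n(M_t-a_t)^2\le9\ell^2$. For $\ell^2\le t\le t_*$, $a_t\asymp\ell\,e^{(t_*-t)/\ell^2}$.*

*Proof.* Let $v_t=\mathbb E_n(M_t-a_t)^2$. The conditional variance of a step is at most $4$, and $|M_t-a_t|\le2n$. So (8) gives
$$v_{t+1}\le4+\mathbb E_n\big(\rho|M_t-a_t|+1/n\big)^2\le\rho v_t+9.$$
Since $v_0=0$, we get $v_t\le9/(1-\rho)=9\ell^2$.

Next, $y-\tanh y\asymp y^3$ on $[0,1]$. Thus $a_{t+1}=\rho a_t(1-\eta_t)$, where $\eta_t\asymp\beta^3a_t^2/n^3=O(1/n)$. The sequence $w_t=(n\rho^t/a_t)^2$ therefore satisfies $w_0=1$ and
$$w_{t+1}-w_t=w_t\big((1-\eta_t)^{-2}-1\big)\asymp w_t\eta_t\asymp\beta^3\rho^{2t}/n.$$
For $t\ge\ell^2$, summing gives $w_t\asymp1+\beta^3/\delta$, which is $\asymp1/\delta$ because $\beta+\delta=1$. So $a_t\asymp n\sqrt\delta\,\rho^t$. Finally, $n\sqrt\delta=\ell e^{t_*/\ell^2}$, and $\rho^t\asymp e^{-t/\ell^2}$ for $t\le t_*\le\ell^4$. ∎

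Fix $\gamma\ge1$. The constants below do not depend on $\gamma$.

**Lower bound.** Let $t=\lfloor t_*-\gamma\ell^2\rfloor$. For large $n$ we have $t\ge\ell^2$, so $a_t\gtrsim e^\gamma\ell$. By Chebyshev's inequality, Lemma 6 and (7),
$$1-d(t)\le\mathbb P_n(M_t\le a_t/2)+\pi(m>a_t/2)\lesssim\ell^2/a_t^2\lesssim e^{-2\gamma}.$$

**Upper bound.** Let $s=\lfloor t_*\rfloor$ and $t=\lceil t_*+\gamma\ell^2\rceil$. Lemma 6 gives $\mathbb E_n|M_s|\lesssim\ell$. By the Markov property at time $s$, Markov's inequality and Lemma 5,
$$\mathbb P_n(\tau>t)\lesssim\frac{\ell\;\mathbb E_n|M_s|}{t-s}\lesssim\frac1\gamma.$$
Since $\delta\le1$ and $\log\delta\ge1-1/\delta$, we also have
$$t/n\ge\tfrac12\log(\delta^2n)+\gamma/\delta\ge\tfrac12\log n+\gamma.$$
Proposition 1 now gives $d(t)\lesssim1/\gamma+e^{-\gamma/2}$. Taking $\gamma$ large in the two bounds proves $t_{\rm mix}(\varepsilon)=t_*+O_\varepsilon(n/\delta)$.

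**Spectral gap.** The lower bound is the standard contraction argument [2, 3]. Start from two configurations that differ at one site. Update the same site in both, using the same uniform variable. The disagreement disappears with probability $1/n$. An update at any other site creates a disagreement with probability at most $\max_j\big(r(j+2)-r(j)\big)\le\beta/n$. So the expected Hamming distance after one step is at most $\rho$.

It follows that $\mathrm{Lip}(Pf)\le\rho\,\mathrm{Lip}(f)$ for the Hamming metric. Applying this to each nonconstant eigenfunction gives $\mathrm{gap}\ge\delta/n$.

For the upper bound, use the test function $M$, as in [4]. By (8),
$$M-PM=\frac\delta nM+O\Big(\frac{|M|^3}{n^3}+\frac1n\Big).$$
Multiply by $M$, take expectations and use (7):
$$\mathcal E(M)=\frac\delta n\operatorname{Var}_\mu M+O\Big(\frac{\ell^4}{n^3}+\frac\ell n\Big).$$
The error is $o(1)$, since $\ell^4/n^3=1/(\delta^2n)$ and $\ell\le n^{3/4}$. Each step flips a spin with probability at least $\theta$, so $\mathcal E(M)\ge2\theta$. Hence $\mathcal E(M)/\operatorname{Var}_\mu M=(1+o(1))\delta/n$, and (1) completes the proof of the Theorem. ∎

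## 6. Why $\beta$ must be bounded in (c)

This remark is not used above. Suppose $\beta\to\infty$ with $\beta<n$. Since $M^2\ge2n\zeta M-n^2\zeta^2$,
$$2^{-n}\sum_\sigma e^{\beta M(\sigma)^2/2n}\ge(\cosh\beta\zeta)^ne^{-n\beta\zeta^2/2}=e^{n\Phi(\zeta)}.$$
Take $b=\sqrt{n/\beta}>1$. Every atom of $\mathrm{Bin}(n,\frac12)$ is at most $n^{-1/2}$, so
$$\pi(|m|<b)\le2\sqrt e\;b\,n^{-1/2}e^{-n\Phi(\zeta)}=o(1).$$
Inequality (6) holds for every $\beta$. It gives $t_{\rm rel}\ge c\,n\beta^{-1/2}e^{n\Phi(\zeta)}$ with an absolute constant $c>0$, whereas $t_{\exp}=\frac n{\beta-1}e^{n\Phi(\zeta)}$. Thus $t_{\rm rel}/t_{\exp}\to\infty$, and by (1) also $t_{\rm mix}/t_{\exp}\to\infty$.
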